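\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}

\title{Exact interpolation and the smallest singular value\\ of Fourier matrices with clumped nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the lower bound of Li and Liao for the smallest singular value of a Vandermonde matrix whose nodes form separated clumps on the unit circle. The original proof makes an interpolating polynomial small on the distant clumps and then controls the resulting errors. We make it vanish there, using a factor of sup-norm one that comes from a partial fraction expansion and a geometric series. No decay estimates or error terms remain. The argument recovers both forms of the bound with their explicit constants. It needs only a gap of $6\lambda^2$ Rayleigh lengths between clumps, where $\lambda$ is the size of the largest clump, however many nodes there are and however closely they are packed within a clump.
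\end{abstract}

\noindent{\bf Keywords:} Vandermonde matrix, minimum singular value, super-resolution, trigonometric interpolation, polynomials with nonnegative coefficients

\noindent{\bf Math subject classification:} 15A18, 42A05, 42A15

\section{Introduction}

\subsection{Background}

Let $\Omega=\{\omega_j\}_{j=1}^S$ be a set of $S$ points in $\T=\mathbb R/\mathbb Z$, and write $|\omega|_\T$ for the distance from $\omega$ to the nearest integer. The map from the amplitudes of a measure on $\Omega$ to its Fourier coefficients of orders $0,\dots,M$ is the \emph{Vandermonde matrix}
\[
\Phi:=\big[e^{-2\pi im\omega_j}\big]_{0\le m\le M,\ 1\le j\le S}.
\]
The quantity $\sigma_{\min}(\Phi):=\min_{\|v\|_2=1}\|\Phi v\|_2$ governs the stability of recovering the measure from noisy coefficients.

When the minimum separation $\Delta$ of $\Omega$ is at least twice the \emph{Rayleigh length} $1/M$, the matrix is well conditioned \cite{moitra}. Super-resolution concerns the case $\Delta<1/M$. The main theorem of Li and Liao \cite[Theorems 2.3 and 2.7]{liliao} shows that if $\Omega$ consists of clumps that are far enough apart, then $\sigma_{\min}(\Phi)$ is controlled by the geometry of the individual clumps. In particular, the exponent of $M\Delta$ in the bound is determined by the largest clump and not by $S$.

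\subsection{Contributions}

\begin{enumerate}[(1)]
\item We prove this theorem by writing down a left inverse of $\Phi$. The one new ingredient is Proposition \ref{prop:zeros}, which places zeros at a separated set of points at no cost in sup-norm. It replaces the powers of the Fej\'er kernel, their decay estimates, the balancing of that decay against the size of a Lagrange factor, and the perturbed duality principle used in \cite{liliao}. Singleton clumps no longer need a separate construction. The whole argument is in Appendices \ref{app:main} and \ref{app:prop}, and it uses no outside results.

\item The proof gives a stronger statement, Theorem \ref{thm:main}. If $\lambda$ is the largest clump size, then a gap of $6\lambda^2/M$ suffices, the condition $M\ge 2S^2$ becomes $M\ge\lambda$, and the constant improves. The two bounds of Li and Liao are Corollaries \ref{cor:one} and \ref{cor:two}.
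\end{enumerate}

\subsection{Outline}

Section \ref{sec:bounds} states the bounds, describes the construction, and closes with related work. Appendix \ref{app:main} proves the theorem and its corollaries, and Appendix \ref{app:prop} proves the proposition. Appendix \ref{app:lemma} justifies a convention in the statement and is not used in the proofs.

\section{Minimum singular value for clumped nodes}
\label{sec:bounds}

\subsection{Lower bounds for separated clumps}

We use the model and notation of \cite{liliao}.

\begin{assumption}[Clumps]
\label{ass:clumps}
The set $\Omega$ is partitioned into nonempty \emph{clumps} $\Lambda_1,\dots,\Lambda_A$, each lying in an open arc of length $1/M$. Points of different clumps are at distance at least $\beta/M$. We set $\lambda_a:=|\Lambda_a|$ and $\lambda:=\max_a\lambda_a$.
\end{assumption}

\begin{definition}[Complexity and constants]
\label{def:rho}
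For $\omega_j\in\Lambda_a$ and $M\ge\lambda$, let
\[
\rho_j:=\prod_{\omega_k\in\Lambda_a\setminus\{\omega_j\}}\frac{1}{\pi M|\omega_j-\omega_k|_\T},
\qquad
B_a:=\frac{20\sqrt2}{19}\Big(1-\frac{\pi^2}{3\lambda_a^2}\Big)^{-(\lambda_a-1)/2}
\Big(\frac{M/\lambda_a}{\lfloor M/\lambda_a\rfloor}\Big)^{\lambda_a-1}.
\]
For $\lambda_a=1$ this means $\rho_j=1$ and $B_a=20\sqrt2/19$.
\end{definition}

The following theorem is proved in Appendix \ref{proof:main}.

\begin{theorem}
\label{thm:main}
Let $\Omega$ satisfy Assumption \ref{ass:clumps} and let $M\ge\lambda$. If $A>1$, suppose that $\beta\ge6\lambda^2$. Then
\begin{equation}
\label{eq:main}
\sigma_{\min}(\Phi)\ge\frac{20}{19}\sqrt M\,
\Big(\sum_{a=1}^A\sum_{\omega_j\in\Lambda_a}\big(B_a\lambda_a^{\lambda_a-1/2}\rho_j\big)^2\Big)^{-1/2}.
\end{equation}
\end{theorem}

The factor $20/19$ only cancels the one inside $B_a$, which we keep for ease of comparison. The next two statements are the general and the explicit form of the Li--Liao bound. They are deduced in Appendices \ref{proof:one} and \ref{proof:two}.

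\begin{corollary}[{\cite[Theorem 2.3]{liliao}}]
\label{cor:one}
Let $\Omega$ satisfy Assumption \ref{ass:clumps} and let $M\ge2S^2$. If $A>1$, suppose that
\begin{equation}
\label{eq:sep}
\beta\ge\max_{a}\max_{\omega_j\in\Lambda_a}10\lambda_a^{5/2}(S\rho_j)^{1/(2\lambda_a)}.
\end{equation}
Then
\begin{equation}
\label{eq:one}
\sigma_{\min}(\Phi)\ge\sqrt M\,
\Big(\sum_{a=1}^A\sum_{\omega_j\in\Lambda_a}\big(B_a\lambda_a^{\lambda_a}\rho_j\big)^2\Big)^{-1/2}.
\end{equation}
\end{corollary}

\begin{corollary}[{\cite[Theorem 2.7]{liliao}}]
\label{cor:two}
Let $\Omega$ satisfy Assumption \ref{ass:clumps} and let $M\ge S^2$. Suppose that $\Delta\ge\alpha/M$, where $\alpha>0$ and $\lambda-1<1/\alpha$. If $A>1$, suppose that $\beta\ge20S^{1/2}\lambda^{5/2}\alpha^{-1/2}$. Then
\[
\sigma_{\min}(\Phi)\ge\sqrt M\,\Big(\sum_{a=1}^A\big(C_a\alpha^{-\lambda_a+1}\big)^2\Big)^{-1/2},
\]
where
\[
C_a:=B_a\lambda_a\Big(\frac{\lambda_a}{\pi}\Big)^{\lambda_a-1}
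\Big(\sum_{j=1}^{\lambda_a}\ \prod_{k=1,\,k\ne j}^{\lambda_a}\frac1{(j-k)^2}\Big)^{1/2}.
\]
\end{corollary}

\begin{remark}
\label{rem:rho}
In \cite[Definition 2.2]{liliao}, the product defining $\rho_j$ is written over all other nodes at distance less than $1/M$ from $\omega_j$. These are exactly the other nodes of its clump whenever $A=1$ or $\beta\ge1$, and the proofs in \cite{liliao} use the product over the clump throughout. Nothing is lost by adopting this convention. The only remaining case is $A>1$ and $\beta<1$, and there the statement with the literal definition is false (Lemma \ref{lem:convention}).
\end{remark}

\subsection{Proof strategy by exact interpolation}

Let $\PP(n)$ be the space of functions $f(\omega)=\sum_{m=0}^n\widehat f(m)e^{2\pi im\omega}$, which we call polynomials of degree at most $n$. If $f_j\in\PP(M)$ equals $1$ at $\omega_j$ and $0$ on the rest of $\Omega$, then its conjugated coefficients form the $j$-th row of a left inverse of $\Phi$. So it suffices to find such an $f_j$ with small $L^2$ norm.

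We take $f_j=GHD$. The Lagrange factor $G$ vanishes on the rest of the clump of $\omega_j$, the factor $H$ vanishes on all other clumps, and the Dirichlet kernel $D$ makes the $L^2$ norm small. Since $|H|\le1$, the other clumps do not enter the norm estimate at all. The factor $H$ comes from the following proposition, proved in Appendix \ref{app:prop}.

\begin{proposition}[Zeros at no cost]
\label{prop:zeros}
Let $n\ge2$ be an integer, and let $t_1<\dots<t_r$ be points of $[1/n,1/2]$ such that the integers $m_k:=\lfloor nt_k\rfloor$ are distinct. Then some $p\in\PP(n)$ satisfies
\[
p(0)=1,\qquad |p|\le1\ \text{ on }\T,\qquad p(\pm t_k)=0\ \text{ for }1\le k\le r.
\]
\end{proposition}

The idea is to start from a polynomial with nonnegative coefficients that vanishes at the nonzero points of the grid $\frac1n\mathbb Z/\mathbb Z$, and to slide its zeros at $\pm m_k/n$ outward to $\pm t_k$. The old and new zeros interlace, and this keeps the coefficients nonnegative.

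\subsection{Related work on clumped nodes}

The reduction to interpolation and the dilated Lagrange factor $G$, together with its estimate, are taken from Li and Liao \cite{liliao}. Their interpolants are only small on the other clumps. That smallness has to compensate for $\|G\|_{L^\infty}$ and for the number of nodes, which is why $\rho_j$ and $S$ occur in \eqref{eq:sep}.

Kunis and Nagel \cite{kunis} refine the same approximate scheme with powers of the Dirichlet kernel and a packing argument. They remove $S$ from the gap condition and replace the sum over nodes by a worst-case term, an improvement we do not pursue. Their gap still grows with the complexity. Batenkov and Goldman \cite{bg} obtain a gap independent of $\Delta$ but proportional to $S$, using inequalities of Tur\'an, Salem and Nikolskii type and the near-orthogonality of clump subspaces \cite{bdgy}.

The closest argument to ours is the multiscale method of Li \cite{li}, to which we owe the idea of splitting the distant nodes into separated classes and multiplying one interpolant per class. There the interpolants are obtained from singular value bounds for well-separated nodes, which rest on Beurling--Selberg extremal functions, and each class contributes a factor to the norm. Proposition \ref{prop:zeros} removes both the outside input and these factors. Recently Chen, Lin and Zhang \cite{chen} obtained a gap condition involving only neighboring clumps, by completing $\Phi$ to a square matrix and using periodic nonuniform sampling. The gap conditions in \cite{li,chen} are linear in the clump sizes, and so are weaker than ours. Their clump bounds have the form $(CM\Delta)^{\lambda-1}$ times a scaling factor. Our aim is a simple proof of \eqref{eq:one} with its stated constants, not the smallest possible gap.

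The device behind Proposition \ref{prop:zeros} is classical. Rounding separated frequencies to integers and reading signs from a partial fraction expansion goes back, as far as we know, to the work of Ingham \cite{ingham} and Mordell \cite{mordell} on coefficients of nonharmonic trigonometric sums. The proposition is a discrete, symmetric variant of that device.

\appendix

\section{Proof of the theorem and corollaries}
\label{app:main}

\subsection{Proof of Theorem \ref{thm:main}}
\label{proof:main}

\begin{proof}
Fix $\omega_j\in\Lambda_a$. We construct $f_j=GHD\in\PP(M)$ with $f_j(\omega_k)=\delta_{j,k}$. Translating $\Omega$, we may assume for the construction that $\omega_j=0$.

\medskip\noindent\emph{The other clumps.}
If $A=1$, put $H:=1$. Otherwise put $n:=\lceil M/\beta\rceil$. Distances on $\T$ are at most $1/2$, so $M/\beta\ge2$ and
\[
2\le n\le\frac{3M}{2\beta}\le\frac{M}{4\lambda^2}.
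\]
Every $\omega_k\notin\Lambda_a$ has $|\omega_k|_\T\in[1/n,1/2]$. For each integer $m$, the set $\{\omega:\lfloor n|\omega|_\T\rfloor=m\}$ is covered by two half-open arcs of length $1/n\le\beta/M$, and each arc meets at most one clump. Hence $\Omega\setminus\Lambda_a$ splits into at most $2\lambda$ classes, within each of which the integers $\lfloor n|\omega_k|_\T\rfloor$ are distinct. Apply Proposition \ref{prop:zeros} to the numbers $|\omega_k|_\T$ of each class, and let $H$ be the product of the resulting polynomials. Then $H(0)=1$, $|H|\le1$, $H$ vanishes on $\Omega\setminus\Lambda_a$, and $H$ has degree at most $2\lambda n\le M/(2\lambda_a)$.

\medskip\noindent\emph{The clump of $\omega_j$.}
With $Q:=\lfloor M/\lambda_a\rfloor$ and $P:=\lfloor M/(2\lambda_a)\rfloor$, put
\[
G(\omega):=\prod_{\omega_k\in\Lambda_a\setminus\{0\}}
\frac{e^{2\pi iQ\omega}-e^{2\pi iQ\omega_k}}{1-e^{2\pi iQ\omega_k}},
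\qquad
D(\omega):=\frac1{P+1}\sum_{m=0}^Pe^{2\pi im\omega}.
\]
The $k$-th denominator in $G$ has modulus $2\sin x_k$, where $x_k:=\pi Q|\omega_k|_\T\in(0,\pi/\lambda_a)$. From $\sin^2x\ge x^2(1-x^2/3)$ and Parseval's identity,
\[
\|G\|_{L^\infty}\le\Big(1-\frac{\pi^2}{3\lambda_a^2}\Big)^{-(\lambda_a-1)/2}\prod_k\frac1{x_k}
=\frac{19}{20\sqrt2}B_a\lambda_a^{\lambda_a-1}\rho_j,
\qquad
\|D\|_{L^2}^2=\frac1{P+1}\le\frac{2\lambda_a}{M}.
\]

\medskip\noindent\emph{The left inverse.}
The product $f_j:=GHD$ has degree at most $(\lambda_a-1)\frac M{\lambda_a}+\frac M{2\lambda_a}+\frac M{2\lambda_a}=M$. It satisfies $f_j(\omega_k)=\delta_{j,k}$ for all $k$, and
\begin{equation}
\label{eq:norm}
\|f_j\|_{L^2}\le\|G\|_{L^\infty}\|D\|_{L^2}\le\frac{19}{20\sqrt M}B_a\lambda_a^{\lambda_a-1/2}\rho_j.
\end{equation}
For every $v\in\C^S$, the Cauchy--Schwarz inequality gives
\[
|v_j|=\Big|\sum_{k=1}^Sv_k\overline{f_j(\omega_k)}\Big|
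=\Big|\sum_{m=0}^M\overline{\widehat{f_j}(m)}\,(\Phi v)_m\Big|
\le\|f_j\|_{L^2}\|\Phi v\|_2.
\]
Squaring, summing over $j$ and inserting \eqref{eq:norm} proves \eqref{eq:main}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:one}}
\label{proof:one}

\begin{proof}
Since \eqref{eq:main} implies \eqref{eq:one}, we only need $\beta\ge6\lambda^2$ when $A>1$. Apply \eqref{eq:sep} at a node of a largest clump, where $\rho_j\ge\pi^{-(\lambda-1)}$. This gives $\beta\ge10$ if $\lambda=1$, and $\beta\ge10\lambda^2\sqrt{\lambda/\pi}>6\lambda^2$ if $\lambda\ge2$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:two}}
\label{proof:two}

\begin{proof}
Suppose that $A>1$. If $\lambda\ge2$, then $\alpha<1$ and so $\beta\ge20\lambda^{5/2}$. If $\lambda=1$, we may replace $\beta$ by $\max(\alpha,\beta)\ge\max(\alpha,20\alpha^{-1/2})>6$. Thus Theorem \ref{thm:main} applies in all cases, and \eqref{eq:one} holds.

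List the points of $\Lambda_a$ in order along their arc. The $j$-th and $k$-th are at distance at least $|j-k|\alpha/M$, so
\[
\sum_{\omega_j\in\Lambda_a}\big(B_a\lambda_a^{\lambda_a}\rho_j\big)^2
\le\frac{B_a^2\lambda_a^{2\lambda_a}}{(\pi\alpha)^{2\lambda_a-2}}
\sum_{j=1}^{\lambda_a}\prod_{k\ne j}\frac1{(j-k)^2}
=\big(C_a\alpha^{-\lambda_a+1}\big)^2.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:zeros}}
\label{app:prop}

\begin{proof}
Put $\theta_k:=2\pi m_k/n$, $b_k:=\cos\theta_k$ and $a_k:=\cos2\pi t_k$. Since $0<m_1/n\le t_1<m_2/n\le t_2<\dots\le1/2$, we have $1>b_1\ge a_1>b_2\ge a_2>\cdots$. Expand in partial fractions:
\[
R(u):=\prod_{k=1}^r\frac{u-a_k}{u-b_k}=1+\sum_{k=1}^r\frac{c_k}{u-b_k},
\qquad
c_k=(b_k-a_k)\prod_{l\ne k}\frac{b_k-a_l}{b_k-b_l}.
\]
Each $c_k$ is nonnegative, because $a_l$ and $b_l$ lie on the same side of $b_k$ for $l\ne k$.

Now let $u=(z+z^{-1})/2$ and
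\[
K(z):=\frac{(1+z)(1-z^n)}{1-z}=1+2z+\dots+2z^{n-1}+z^n.
\]
The sequence $1-\cos l\theta_k$ has period $n$ in $l$, so summing geometric series gives
\[
\sum_{l=0}^{n-1}(1-\cos l\theta_k)z^l
=(1-z^n)\Big(\frac1{1-z}-\frac{1-b_kz}{1-2b_kz+z^2}\Big)
=\frac{1-b_k}{2}\cdot\frac{K(z)}{u-b_k}.
\]
Therefore $q(z):=K(z)R(u)=K(z)+\sum_kc_kK(z)/(u-b_k)$ is a nonzero polynomial of degree at most $n$ with nonnegative coefficients. It follows that $p(\omega):=q(e^{2\pi i\omega})/q(1)$ lies in $\PP(n)$ and satisfies $|p|\le p(0)=1$.

At $z=e^{\pm2\pi it_k}$ we have $u=a_k$. If $a_k\ne b_k$, then $R(a_k)=0$. If $a_k=b_k$, then $R$ has no pole at $a_k$, and $K(z)=0$ because $t_k=m_k/n$. In both cases $p(\pm t_k)=0$.
\end{proof}

\section{A lemma on the definition of complexity}
\label{app:lemma}

\begin{lemma}
\label{lem:convention}
If $\rho_j$ is instead defined as the product over all $\omega_k\in\Omega$ with $0<|\omega_j-\omega_k|_\T<1/M$, then Corollary \ref{cor:one} fails for some configurations with $\beta<1$.
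\end{lemma}

\begin{proof}
Let $\phi(t):=-\log(\pi|t|)$ for $0<|t|<1$ and $\phi(t):=0$ otherwise, so that $\int_0^1\phi=1-\log\pi<0$. For $T\ge2$, consider the probability density $g(x):=T^{-2}\max(T-|x|,0)$. Then
\[
(\phi*g)(x)=\int_0^1\phi(t)\big(g(x+t)+g(x-t)\big)\,dt.
\]
For $1\le|x|\le T$, the function $g$ is convex on $[x-1,x+1]$, so the bracket is nondecreasing in $t$. As $\phi$ is decreasing, Chebyshev's integral inequality gives $(\phi*g)(x)\le(1-\log\pi)\int_{x-1}^{x+1}g<0$. For $|x|\le1$ we have $T^2(\phi*g)(x)=2T(1-\log\pi)+O(1)$. By continuity, we can therefore fix $T$ and $c>0$ with $\phi*g\le-c$ on $[-T,T]$.

For large $S$, define $x_k\in[-T,T]$ by $\int_{-T}^{x_k}g=k/S$, for $1\le k\le S$. These points are at least $1/S$ apart. Take $M=2S^2$, $\omega_k=x_k/M$ and $\beta=1/S$, with every clump a singleton. The function $\phi_S(t):=\phi(\max(|t|,1/S))$ has total variation $O(\log S)$, and $\|\phi-\phi_S\|_{L^1}=2/S$. Comparing a Riemann sum with its integral gives, uniformly in $j$,
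\[
\log\rho_j=\sum_{k\ne j}\phi_S(x_j-x_k)=S\,(\phi*g)(x_j)+O(\log S)\le-cS+O(\log S).
\]
So \eqref{eq:sep} holds for large $S$, while the right side of \eqref{eq:one} exceeds the column norm $\sqrt{M+1}$ of $\Phi$.
\end{proof}

\end{document}
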